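\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Mb}{M_{\rm b}}
\newcommand{\Eb}{E_{\rm b}}

\begin{document}

\title{The energy barrier for the migration of twin stars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An equation of state (EOS) with a strong first-order phase transition can support a hadronic star and a hybrid ``twin'' star of the same rest-mass. Recent simulations have found that a finite kick is needed to turn one into the other, that the more bound star is the harder one to dislodge, and that the outcome of a large kick depends on cooling. We derive the underlying energy barrier in full general relativity and spherical symmetry. We prove that no evolution can connect the two stars unless its gravitational mass reaches that of the unstable equilibrium with the same rest-mass, and that the constraint equations allow a passage at any larger mass. The result covers finite perturbations of any radial shape, with shocks, heating, cooling, delayed phase conversion and unbound ejecta, and any EOS whose equilibrium sequence has the usual twin-star form. It requires the mass inside each radius to stay below that of a heavier reference star, and we show that some restriction of this kind is unavoidable. We deduce lower bounds on the critical velocity that need no simulation. We also prove that the neutral mass, at which the two barriers are equal, is unique, obeys an equal-area rule in the mass-radius diagram, and always exists if the twin branch reaches the hadronic maximum mass.
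\end{abstract}

\maketitle

\section{Introduction}

A first-order phase transition (PT) from hadronic to quark matter can split the sequence of stable compact stars into two pieces~\cite{Gerlach,Glendenning,Alford,Christian}. Over a range of masses, a star on the hadronic branch (HB) then has a smaller partner on the twin branch (TB). A third equilibrium lies between them on an unstable branch (UB). Both partners are stable to small radial oscillations, so linear theory cannot rank them.

Haque, Rezzolla and Mallick~\cite{HRM} approached this problem with more than 500 spherical simulations of cold stars given an inward kick. They found a critical velocity above which a star migrates to the other branch, and called ``favoured'' the partner with the larger critical velocity. For the equations of state (EOSs) they considered, this is the partner with the larger binding energy, and the ranking is reversed at a ``neutral mass'', when one exists. Naseri and Paschalidis~\cite{NP} then showed that the outcome of a large kick depends on the thermal history. In their simulations a compressed hadronic star settles on the TB only if it cools on a dynamical timescale (see also Ref.~\cite{Espino}).

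These findings are usually described by a potential with two wells. Zdunik et al.~\cite{Zdunik} had already taken the top of the barrier to be the unstable equilibrium, and had noted that the energies of the two stable stars cross. Catastrophe theory suggests the same picture~\cite{Fraga}, and unstable equilibria also appear at the threshold of collapse to a black hole~\cite{Noble,Borthakur}. However, a star has infinitely many degrees of freedom, and the equilibrium sequence does not by itself exclude a cheaper route between the wells. Indeed, routes through a tiny, nearly trapped core cost almost nothing, as has long been known for collapse~\cite{HTWW}. The rigorous relativistic results known to us concern the neighbourhood of a single equilibrium~\cite{HLR,FS}. This leaves the question: \textit{how much energy does a migration require, whatever the radial perturbation and the thermal history?}

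We answer it for evolutions that never become more concentrated than a chosen, heavier star of the TB. The barrier is then exactly the mass difference to the unstable equilibrium (Theorem~\ref{th:barrier}). This bounds the critical velocities from below (Corollary~\ref{cor:kick}), and it turns the binding-energy criterion of Ref.~\cite{HRM} into a theorem about barrier heights (Theorem~\ref{th:neutral}). No simulations are performed here, and all stellar data quoted come from the literature.

\section{Methods}

\subsection{Equation of state and equilibria}

We set $G=c=1$. Let $e(\rho)$ be the ground-state energy density at rest-mass density $\rho$. It is convex, with $e(0)=0$, $e'(0)=1$ and $e/\rho\to\infty$ at high density. In terms of the specific enthalpy $h=de/d\rho$, the pressure is $p(h)=\sup_\rho[h\rho-e(\rho)]$, and we write $\epsilon(h)$ for the energy density. Both vanish for $h\le1$. We assume that $\epsilon(h)$ is strictly increasing for $h\geq1$, and continuous except for finitely many jumps at $h>1$. This includes Maxwell PTs and the soft polytropic segments that replace them in simulations. The inverse $\hat\rho$ of $e(\rho)$ satisfies
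\begin{equation}\label{eq:legendre}
\hat\rho(E)=\min_{k>0}\frac{E+p(k)}{k}\,.
\end{equation}
For $E=\epsilon(h)$ the minimum is attained at $k=h$. Any minimiser $k$ that is not a jump value has $\epsilon(k)=E$.

With $g:=(1-2m/r)^{-1/2}$ and a prime for $d/dr$, the Tolman-Oppenheimer-Volkoff (TOV) equations read
\begin{equation}\label{eq:tov}
m'=4\pi r^2\epsilon(h)\,,\quad h'=-hg^2\Big[\frac{m}{r^2}+4\pi rp(h)\Big]\,.
\end{equation}
We continue their solutions outside the star, where $h<1$, and label them by the central enthalpy $h_c$. The gravitational mass, rest-mass and radius are $M$, $\Mb$ and $R$, and the binding energy is $\Eb:=\Mb-M$. We make three assumptions, all of which can be checked with a TOV solver.

\textbf{(A1)} For $h_0\le h_c\le h_3$ the solutions are stars of finite radius that depend continuously and piecewise smoothly on $h_c$. The mass rises strictly to $M_1$ at $h_1$ (the HB), falls strictly to $M_2$ at $h_2$ (the UB), and rises strictly to $M_3$ at $h_3$ (the TB). The star $h_0$ has smaller $M$ and $\Mb$ than the star $h_2$. We call $M_2<M<\min(M_1,M_3)$ the twin region.

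\textbf{(A2)} The HB and the TB each contain a pair of stars $a,b$ with $m_a(r)<m_b(r)$ for all $r>0$.

\textbf{(A3)} If a solution with $h_c<h_0$ reaches $m=M$ for some $M$ in the twin region, the rest-mass it then encloses is at most that of the UB star of mass $M$.

Assumption (A2) expresses the linear stability of the two branches in its no-node form: the difference of two neighbouring equilibria does not change sign (cf.\ Ref.~\cite{BTM}). Assumption (A3) says that dilute objects, such as white dwarfs, are less bound than the unstable star. Since $\rho\le e$, it holds if these solutions have $2m/r\le1-(M/\Mb)^2$ up to the point $m=M$, with $\Mb$ the rest-mass of the UB star. This limit is about $0.12$ for the reference models of Ref.~\cite{HRM}.

\begin{lemma}\label{lem:order}
Assume (A1) and (A2), and take two stars of the sequence. If the one with larger $h_c$ is heavier, its mass function is larger at every $r>0$. If the masses are equal, the one with larger $h_c$ has the smaller radius.
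\end{lemma}

The proof is in App.~\ref{app:order}. We also use the first law~\cite{HTWW}, recalled in App.~\ref{app:kick},
\begin{equation}\label{eq:first}
dM=\zeta\,d\Mb\,,\qquad \zeta:=\sqrt{1-2M/R}\,.
\end{equation}
It shows that $\Mb$ and $\Eb$ increase with $M$ on each branch. Label the branches by H, U and T. Integrating Eq.~\eqref{eq:first} from the two turning points gives, at equal $M$,
\begin{align}
\cA_{\rm H}(M):=\Eb^{\rm H}-\Eb^{\rm U}&=\int_M^{M_1}\!\Big(\frac1{\zeta_{\rm U}}-\frac1{\zeta_{\rm H}}\Big)d\tilde M\,,\label{eq:AH}\\
\cA_{\rm T}(M):=\Eb^{\rm T}-\Eb^{\rm U}&=\int_{M_2}^{M}\!\Big(\frac1{\zeta_{\rm T}}-\frac1{\zeta_{\rm U}}\Big)d\tilde M\,.\label{eq:AT}
\end{align}
Both integrands are positive by Lemma~\ref{lem:order}. Hence each UB star in the twin region shares its rest-mass with one HB star and one TB star, both lighter than itself.

\subsection{Analytical setup}

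We describe time-dependent stars in polar-areal coordinates, $ds^2=-\alpha^2dt^2+g^2dr^2+r^2d\Omega^2$. Let $E$ and $D$ be the energy and rest-mass densities measured by the observers normal to the slices. The Hamiltonian constraint and the rest-mass are
\begin{equation}
m'=4\pi r^2E\,,\qquad \Mb=\int4\pi r^2gD\,dr\,.
\end{equation}
By a \emph{state} we mean a pair of compactly supported, integrable densities with $2m/r<1$, $D\geq0$ and
\begin{equation}\label{eq:cold}
E\ge e(D)\,.
\end{equation}
As explained in Sec.~\ref{sec:pert}, hot and moving matter obeys this inequality. It implies
\begin{equation}\label{eq:N}
\Mb\le\cN[m]:=\int4\pi r^2g\,\hat\rho\Big(\frac{m'}{4\pi r^2}\Big)dr\,,
\end{equation}
with equality for cold static matter.

Our tool is a map that increases $\cN$ at fixed $M$ and stops only at equilibria. It is a self-consistent-field iteration~\cite{Ostriker}, made monotone by the tangent-line idea of the concave-convex procedure~\cite{Yuille} and confined as in the method of sub- and supersolutions.

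Let $m_-\le m_+$ be the mass functions of two stars of the sequence, with masses $M_-<M<M_+$ and with $2m_+/r<3/4$ everywhere. We also allow $m_-\equiv0$. Take $L$ larger than the radii of all stars of the sequence. Let $\cX$ be the set of absolutely continuous, nondecreasing functions $u$ on $[0,L]$ with
\begin{equation}
m_-\le u\le m_+\,,\qquad u(L)=M\,,
\end{equation}
equipped with the uniform norm.

\begin{lemma}\label{lem:map}
There are a continuous map $\cT:\cX\to\cX$, whose range has compact closure in $\cX$, and a continuous function $V$ on $\cX$, such that
\begin{equation}\label{eq:ascent}
\cN[u]\le V(u)\le\cN[\cT u]\,.
\end{equation}
The following are equivalent: $V(u)=\cN[\cT u]$; $\cT u=u$; $u$ is the mass function of a TOV solution. For every $u$, all limit points of $\cT^nu$ are TOV solutions, with $\cN$ equal to $\lim_nV(\cT^nu)\ge\cN[u]$.
\end{lemma}

\begin{proof}
\emph{Step 1: linearisation.} For $u\in\cX$ put $g_u:=(1-2u/r)^{-1/2}$, $x_u:=1-1/g_u$ and $y_u:=rx_u$. The last quantity is the Brown-York energy~\cite{BY}, and it increases with $u$ at fixed $r$. From $u=y_u-y_u^2/(2r)$ we get
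\begin{equation}\label{eq:gu}
g_uu'=y_u'-\tfrac12(1+x_u)+\tfrac12g_u\,.
\end{equation}
The bound on $m_+$ gives $0\le x_u<1/2$, and $x_u=O(r^2)$ uniformly in $u$. The function $g=1/(1-y/r)$ is strictly convex in $y$. Its tangent at $y_u$,
\begin{equation}
\gamma_u(y):=g_u^2\,(1-2x_u+y/r)\,,
\end{equation}
is positive for $y\ge0$. For a function $y(r)$ and $k>0$ define
\begin{equation}
F_u(y,k):=\frac1k\Big\{y'-\frac{1+y/r}{2}+\gamma_u(y)\Big[\frac12+4\pi r^2p(k)\Big]\Big\}.
\end{equation}
By Eqs.~\eqref{eq:legendre} and \eqref{eq:gu}, the integrand of $\cN[u]$ is $\min_kF_u(y_u,k)$. Moreover, a tangent to a convex function is higher at $y$ when its point of contact is moved towards $y$. Thus, for $\bar u\in\cX$,
\begin{equation}\label{eq:tangent}
F_u(y,k)\le F_{\bar u}(y,k)
\end{equation}
wherever $y_{\bar u}$ lies between $y_u$ and $y$, with equality only if $y_{\bar u}=y_u$.

\emph{Step 2: the map.} Let $h_\pm$ and $y_\pm$ be the profiles of the two bounding stars. For $1\le h_c\le h_+(0)$, solve the hydrostatic equation in the field of $u$,
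\begin{equation}\label{eq:hydro}
h'=-hg_u^2\Big[\frac{u}{r^2}+4\pi rp(h)\Big]\,,\qquad h(0)=h_c\,.
\end{equation}
Since $(g_u^2-1)/(2r)=g_u^2u/r^2$, we have for every $y$
\begin{align}
F_u(y,h)&=(y/h)'+K_u\,,\label{eq:total}\\
K_u&:=\frac1h\Big\{g_u^2(1-2x_u)\Big[\frac12+4\pi r^2p(h)\Big]-\frac12\Big\}.\nonumber
\end{align}
Next let $w$ solve
\begin{equation}\label{eq:w}
w'-\tfrac12(1+w/r)+\tfrac12\gamma_u(w)=4\pi r^2\gamma_u(w)\,\epsilon(h)\,.
\end{equation}
Written out, this is the linear equation
\begin{equation}\label{eq:wlin}
\frac{w'}{g_u^{2}}=\Big(4\pi r\epsilon-\frac u{r^2}\Big)w+4\pi r^2(1-2x_u)\epsilon+\frac{x_u^2}2\,.
\end{equation}
Its coefficients are bounded and its inhomogeneous part is nonnegative. So $w(0)\ge0$ gives $w\geq0$ and $\gamma_u(w)>0$. It follows that raising the source $\epsilon$ in Eq.~\eqref{eq:w} raises $w$. It also follows that
\begin{equation}\label{eq:min}
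F_u(w,k)=4\pi r^2\gamma_u(w)\frac{\epsilon(h)+p(k)}{k}\ \ge\ F_u(w,h)\,.
\end{equation}

We fix $h_c$ and $w(0)$ by requiring $w(L)=Y$, where $Y:=y_u(L)$ is the same for all $u$. Start from $h_c=1$ and $w(0)=0$, so that $\epsilon=0$. Then $w(L)<Y$, because $y_u$ solves Eq.~\eqref{eq:w} with the larger source $u'/(4\pi r^2)$. Now raise $h_c$ up to $h_+(0)$, and after that raise $w(0)$. Along the way $w(L)$ grows continuously, strictly and without bound, so it equals $Y$ exactly once. Note that $w(0)>0$ only if $h_c=h_+(0)$.

We define $\bar u=\cT u$ and $V$ by
\begin{align}
y_{\bar u}&:=\max\{y_-,\min\{w,y_+\}\}\,,\\
V(u)&:=\frac{Y}{h(L)}+\int_0^LK_u\,dr\,.
\end{align}
Almost everywhere on the set $y_{\bar u}=w$, Eqs.~\eqref{eq:gu} and \eqref{eq:w} give $g_{\bar u}\bar u'=4\pi r^2\gamma_u(w)\epsilon+[g_{\bar u}-\gamma_u(w)]/2\ge0$. Elsewhere $\bar u=m_\pm$. Thus $\bar u\in\cX$.

By Eq.~\eqref{eq:wlin} the functions $\cT u$ share a Lipschitz constant, which gives compactness. Since $u\le m_+=O(r^3)$, uniform convergence of $u$ implies that of $x_u$ and $u/r^2$, and hence of $h$. As $h$ decreases strictly wherever $h>1$, the source $\epsilon(h)$ converges almost everywhere and boundedly. The strict monotonicity of the shooting then makes $h_c$, $w$, $\cT u$ and $V(u)$ continuous in $u$.

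\emph{Step 3: the inequalities.} Equation~\eqref{eq:total} gives
\begin{equation}\label{eq:V2}
V(u)=\int_0^L\!F_u(y_u,h)\,dr=\frac{w(0)}{h_c}+\int_0^L\!F_u(w,h)\,dr\,.
\end{equation}
The first expression is at least $\cN[u]$. To bound the second, choose $k(r)$ as follows. Where $y_{\bar u}=w$, let $k$ minimise $F_{\bar u}(w,k)$. On each maximal interval where $w>y_+$ or $w<y_-$, which we call an excursion, let $k=h_+$ or $k=h_-$, respectively. Everywhere $y_{\bar u}$ lies between $y_u$ and $w$, so Eqs.~\eqref{eq:min} and \eqref{eq:tangent} give
\begin{equation}\label{eq:chain}
F_u(w,h)\le F_u(w,k)\le F_{\bar u}(w,k)\,.
\end{equation}
Off the excursions, the last term is the integrand of $\cN[\bar u]$. On an excursion, Eq.~\eqref{eq:total} applied to the star $m_\pm$ shows that it is this integrand plus $[(w-y_\pm)/h_\pm]'$.

The extra term integrates to zero, because $w=y_\pm$ at both ends of an excursion. (None reaches $r=L$, since $y_-(L)<Y<y_+(L)$.) The only exception is an excursion at the centre with $w(0)>0$. It contributes $-w(0)/h_+(0)$, which cancels the term $w(0)/h_c$ in Eq.~\eqref{eq:V2}. Hence $V(u)\le\cN[\bar u]$.

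\emph{Step 4: equality.} If $V(u)=\cN[\bar u]$, both inequalities in Eq.~\eqref{eq:chain} are equalities almost everywhere. The second gives $\bar u=u$. The first gives $\epsilon(h)=\epsilon(h_\pm)$ almost everywhere on each excursion. There $w$ and $y_\pm$ then solve the same linear equation and agree at the outer end, so they coincide. Thus there are no excursions, $w=y_u$, and Eqs.~\eqref{eq:hydro} and \eqref{eq:w} are the TOV equations.

Conversely, a TOV solution in $\cX$ has central enthalpy at most $h_+(0)$. The shooting therefore returns $w=y_u$, so $\cT u=u$. For a fixed point, Eq.~\eqref{eq:ascent} is an equality.

Finally, $V(\cT^nu)$ is nondecreasing. By continuity, any limit point $u_*$ has $V(u_*)=V(\cT u_*)=\lim_nV(\cT^nu)$. Equation~\eqref{eq:ascent} then gives $V(u_*)=\cN[\cT u_*]$, so $u_*$ is a TOV solution.
\end{proof}

\section{Results}

\subsection{Admissible perturbations}\label{sec:pert}

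Inequality~\eqref{eq:cold} is all we need to know about the matter. Consider a fluid with Lorentz factor $W$, rest-frame energy density $\tilde e\ge e(\rho)$ and radial pressure $p_r\ge0$. The excess $\tilde e-e(\rho)$ can be heat or the energy of a metastable phase, and $p_r$ can include viscous stress. If the cold EOS has $p\le e$ at the densities reached, as every causal EOS does, then $e/\rho^2$ is nonincreasing and
\begin{equation}
E=\tilde eW^2+p_r(W^2-1)\ge W^2e(\rho)\ge e(W\rho)=e(D)\,.
\end{equation}
Radiation adds to $E$ but not to $D$, and so preserves the inequality.

We now fix a \emph{ceiling}: any star C on the TB with $2m_{\rm C}/r<3/4$ everywhere. The heaviest such star gives the strongest results. A family of states $s\in[0,1]$ is \emph{admissible} if the supports are uniformly bounded, the mass function $m_s$ is continuous in $s$ in the uniform norm, and
\begin{equation}\label{eq:ceiling}
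m_s(r)\le m_{\rm C}(r)\qquad\text{for all }r\text{ and }s\,.
\end{equation}
Condition~\eqref{eq:ceiling} is easy to monitor in a simulation. Appendix~\ref{app:ceiling} shows that it cannot simply be dropped.

The family we have in mind first switches on a perturbation and then follows the evolution, possibly up to a limit as $t\to\infty$. Shocks are allowed, since a bounded energy flux keeps $m$ continuous in time. The Einstein equations conserve $M$ and $\Mb$ apart from losses. By losses we mean radiation, and ejecta that remove at least as much gravitational mass as rest-mass. They do not raise $M$ and do not lower $\Eb$.

\subsection{Migration barrier}

\begin{theorem}\label{th:barrier}
Assume (A1)--(A3). Let U be a UB star whose mass $M_{\rm U}$ lies in the twin region and below $M_{\rm C}$. Let $\Mb$ be its rest-mass, and let H and T be the stable stars with that rest-mass.

(i) If an admissible family joins any star of the HB to any star of the TB and has $M(s)\le M_{\rm U}$ throughout, then $\inf_s\Eb(s)\le\Mb-M_{\rm U}$.

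(ii) For every $\eta>0$, H and T are joined by an admissible family with rest-mass $\Mb$ and $M(s)\le M_{\rm U}+\eta$.

In particular, over admissible families of rest-mass $\Mb$ that join H to T,
\begin{equation}\label{eq:minimax}
\inf\ \max_sM(s)=M_{\rm U}\,.
\end{equation}
\end{theorem}

Equation~\eqref{eq:minimax} is a mountain-pass statement in the sense of Ref.~\cite{AR}. Its proof needs the fact that both stable stars attract the iteration. We write ${\rm H}_M$ and ${\rm T}_M$ for the stable stars of gravitational mass $M$.

\begin{lemma}\label{lem:basin}
Let $M<M_{\rm C}$ lie in the twin region, and take $m_-=0$ and $m_+=m_{\rm C}$. For ${\rm S}={\rm H}_M$ or ${\rm T}_M$, the set of $u\in\cX$ with $\cT^nu\to m_{\rm S}$ is open. It contains every $u$ whose iterates have $m_{\rm S}$ as a limit point.
\end{lemma}

\begin{proof}
Choose a slightly lighter star ${\rm S}_-$ and a slightly heavier star ${\rm S}_+$ on the branch of S. By Lemma~\ref{lem:order}, $m_{{\rm S}_-}<m_{\rm S}<m_{{\rm S}_+}\le m_{\rm C}$ for $r>0$. Let $\cX'\subset\cX$ be the class bounded by ${\rm S}_\pm$. A TOV solution in $\cX'$ has its central enthalpy between those of ${\rm S}_\pm$ and has mass $M$, so it is S. Lemma~\ref{lem:map}, applied to $\cX'$, shows that $m_{\rm S}$ is the unique maximiser of $\cN$ on $\cX'$.

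Return to the map on $\cX$. We claim that $\cT u\in\cX'$ for $u$ close to $m_{\rm S}$. For such $u$, the parameter $h_c$ is close to that of S and $w(0)=0$. Equations~\eqref{eq:hydro} and \eqref{eq:wlin} give, uniformly in $u$,
\[
h=h_c+O(r^2)\,,\qquad w=\int_0^r4\pi\tilde r^2\epsilon(h)\,d\tilde r+O(r^5)\,.
\]
As $\epsilon$ is strictly increasing, $w$ lies between $y_{{\rm S}_-}$ and $y_{{\rm S}_+}$ on a fixed interval $[0,r_0]$. On $[r_0,L]$ the same is true because $w$ is uniformly close to $y_{\rm S}$. This proves the claim.

There is therefore a closed ball $B$ about $m_{\rm S}$ on which
\[
V(u)\le\cN[\cT u]\le\cN[m_{\rm S}]=V(m_{\rm S})\,,
\]
with equality throughout only for $u=m_{\rm S}$. Also, $m_{\rm S}$ is the only fixed point in $B$. Take a smaller open ball $B'$ with $\cT B'\subset B$. On the compact set $\overline{\cT\cX}\cap(B\setminus B')$ we have $V\le V(m_{\rm S})-\delta$ for some $\delta>0$. Since $V$ does not decrease under $\cT$, the open set
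\[
O:=\{u\in B':V(u)>V(m_{\rm S})-\delta\}
\]
is mapped into itself. By Lemma~\ref{lem:map}, all iterates starting in $O$ converge to $m_{\rm S}$. The set in the statement is thus $\bigcup_n\cT^{-n}O$, and both assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:barrier}]
(i) Put $M=M_{\rm U}$ and suppose that $\Eb(s)\ge\Mb-M+\eta$ for all $s$, with $\eta>0$. Extend the family at its ends along the HB and the TB, up to ${\rm H}_M$ and ${\rm T}_M$. It stays admissible by Lemma~\ref{lem:order}. It keeps the bound on $\Eb$, because $\Eb$ increases with mass on each branch.

Next we bring all states to the same mass. Choose a radius $L_0$ beyond all supports and beyond the surface of C. Spread the missing mass $M-M(s)$ with uniform energy density over $L_0<r<L$, and call the resulting mass function $u_s$. This is a continuous path from ${\rm H}_M$ to ${\rm T}_M$ in the class $\cX$ of Lemma~\ref{lem:basin}. Now $g\ge1$, and $\hat\rho(E)/E\to1$ as $E\to0$. For large $L$, Eq.~\eqref{eq:N} therefore gives
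\begin{equation}
\cN[u_s]\ge\Mb(s)+M-M(s)-\eta/2>\Mb\,.
\end{equation}

By Lemma~\ref{lem:map}, every limit point of $\cT^nu_s$ is a TOV solution in $\cX$ with $\cN>\Mb$. Its central enthalpy is at most that of C. It is not U, for which $\cN=\Mb$, and by (A3) it does not have $h_c<h_0$. By (A1) it is ${\rm H}_M$ or ${\rm T}_M$. Lemma~\ref{lem:basin} now splits $[0,1]$ into two disjoint open sets, one containing $0$ and the other $1$. This is impossible.

(ii) Let $M=M_{\rm U}+\eta$, with $\eta$ so small that $M$ is in the twin region and below $M_{\rm C}$. Apply Lemma~\ref{lem:map} with $m_-$ an HB star slightly lighter than ${\rm H}_M$, and with $m_+=m_{\rm C}$. The only TOV solutions in this class are the three stars of mass $M$. By Eqs.~\eqref{eq:first}--\eqref{eq:AT}, all three have rest-mass above $\Mb$.

The open sets $\{u:V(\cT^nu)>\Mb\}$ therefore cover $\cX$, and they increase with $n$. One of them contains the straight segment joining the mass functions of ${\rm H}_M$ and ${\rm T}_M$, since this segment is compact. Its image under $\cT^{n+1}$ is a path with the same ends on which $\cN>\Mb$. Extend the path down the two branches to H and T, where $\cN\geq\Mb$. For each mass function $u$ on it, set
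\[
E=\frac{u'}{4\pi r^2}\,,\qquad D=\frac{\Mb}{\cN[u]}\,\hat\rho(E)\,.
\]
These are states of rest-mass $\Mb$ and form the required family. They can be realised by matter at rest, with the excess $E-e(D)$ supplied as heat.

Finally, a family of rest-mass $\Mb$ with $\max_sM(s)<M_{\rm U}$ would contradict (i). Together with (ii), this gives Eq.~\eqref{eq:minimax}.
\end{proof}

The barrier heights of the two stable stars are thus
\begin{equation}\label{eq:Delta}
\Delta_{\rm H}=M_{\rm U}-M_{\rm H}\,,\qquad\Delta_{\rm T}=M_{\rm U}-M_{\rm T}\,.
\end{equation}
If a perturbation conserves $\Mb$ and injects less energy than this, the star cannot migrate while it stays below the ceiling. Later losses do not help, because they preserve both $M<M_{\rm U}$ and $\Eb>\Mb-M_{\rm U}$.

The theorem also limits the role of cooling found in Ref.~\cite{NP}. Suppose that a star of rest-mass $\Mb$ has radiated enough to reach $M<M_{\rm U}$. It cannot then have one admissible continuation that ends on the HB and another that ends on the TB, for joining the two would contradict (i). The thermal history can therefore select the branch only while $M\ge M_{\rm U}$.

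\subsection{Critical perturbations and favoured twin solutions}

For a velocity kick, the theorem gives an explicit bound.

\begin{corollary}\label{cor:kick}
In the setting of Theorem~\ref{th:barrier}, give ${\rm S}={\rm H}$ or T a radial velocity $|v(r)|\le\lambda$, keeping the matter cold and the rest-mass inside each radius unchanged. If
\begin{equation}\label{eq:exactkick}
\frac1{\sqrt{1-\lambda^2}}-1<\frac{\Delta_{\rm S}}{M_{\rm S}+4\pi\int_0^{R}p\,r^2dr}\,,
\end{equation}
then no admissible family made of this kick and the subsequent evolution reaches the other branch.
\end{corollary}

The proof is in App.~\ref{app:kick}. There we also show that a small kick $v=-\lambda f(r)$ injects the energy
\begin{equation}\label{eq:dM}
\delta M=\tfrac12\,\zeta\,\Mb\langle f^2\rangle\lambda^2+o(\lambda^2)\,,
\end{equation}
where the brackets denote the average over rest-mass. To leading order in $\lambda$, migration therefore requires
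\begin{equation}\label{eq:lambda}
\lambda^2\ \ge\ \frac{2\Delta_{\rm S}}{\zeta_{\rm S}\,\Mb\,\langle f^2\rangle_{\rm S}}\,.
\end{equation}
For the uniform kick of Ref.~\cite{HRM}, $f=1$ and the bound contains only masses and a radius.

Published numbers allow a consistency check. The reference models of Ref.~\cite{HRM} have $\Mb=1.4\,M_\odot$, with $(M,R)=(1.3124\,M_\odot,13.911\,{\rm km})$ on the HB and $(1.3119\,M_\odot,11.654\,{\rm km})$ on the TB. Hence $\zeta_{\rm H}=0.849$ and $\zeta_{\rm T}=0.817$. Their critical velocities at the highest resolution are $0.02019$ and $0.03415$. Reading these as speeds measured by static observers, Eq.~\eqref{eq:dM} gives injected energies of $2.42\times10^{-4}M_\odot$ and $6.67\times10^{-4}M_\odot$.

If both kicks saturate the bound, these energies must differ by $M_{\rm H}-M_{\rm T}=(5\pm1)\times10^{-4}M_\odot$, where the error is due to rounding. They differ by $4.25\times10^{-4}M_\odot$. In addition, Table~I of Ref.~\cite{NP} lists all three equilibria for a version of the same EOS with a different crust. Its models with $\Mb=1.42\,M_\odot$ have nearly the same $M_{\rm H}-M_{\rm T}$, and give $\Delta_{\rm H}\simeq3\times10^{-4}M_\odot$ and $\Delta_{\rm T}\simeq7\times10^{-4}M_\odot$, with similar rounding errors. This suggests, but does not prove, that a uniform kick comes close to the bound.

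We call favoured the star with the higher barrier. This is the criterion of Ref.~\cite{HRM}, with the strength of a perturbation measured by its energy. Equation~\eqref{eq:Delta} shows that $\Delta_{\rm T}-\Delta_{\rm H}$ is exactly the difference of the binding energies at equal rest-mass. The following result describes how its sign varies along the sequence.

\begin{theorem}\label{th:neutral}
Assume (A1) and (A2). The difference $\Eb^{\rm T}(M)-\Eb^{\rm H}(M)$ is strictly increasing in the twin region and negative near its lower end. It has at most one zero $M_{\rm neut}$, determined by
\begin{equation}\label{eq:area}
\iint_{\rm upper}\frac{M\,dM\,dR}{R^2\zeta^3}=\iint_{\rm lower}\frac{M\,dM\,dR}{R^2\zeta^3}\,.
\end{equation}
The domains are the two lobes that the line $M=M_{\rm neut}$ cuts from the mass-radius curve. For stars of equal rest-mass, $\Delta_{\rm T}>\Delta_{\rm H}$ if and only if the zero exists and $M_{\rm T}>M_{\rm neut}$.
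\end{theorem}

\begin{proof}
The difference equals $\cA_{\rm T}-\cA_{\rm H}$. By Eqs.~\eqref{eq:AH} and \eqref{eq:AT} and Lemma~\ref{lem:order}, $\cA_{\rm T}$ increases strictly from zero at $M_2$, while $\cA_{\rm H}$ decreases strictly to zero at $M_1$. Since $\partial_R(1/\zeta)=-M/(R^2\zeta^3)$, they are the weighted areas of the lower and the upper lobe. Finally, $\Delta_{\rm T}>\Delta_{\rm H}$ means $M_{\rm T}<M_{\rm H}$. As the rest-mass increases along the HB, this holds exactly when T has more rest-mass than the HB star of mass $M_{\rm T}$. That is the condition $\Eb^{\rm T}(M_{\rm T})>\Eb^{\rm H}(M_{\rm T})$.
\end{proof}

Equation~\eqref{eq:area} is a Maxwell construction for the whole star, analogous to that for the caloric curves of self-gravitating gases~\cite{Chavanis}. It needs only the mass-radius curve. The theorem also shows that the hadronic star is favoured at the bottom of the twin region for every EOS in our class, as Ref.~\cite{HRM} found in examples.

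Reference~\cite{HRM} states that the neutral mass does not depend on the perturbation. This is exact for the energy barriers. The velocity bounds~\eqref{eq:lambda}, in contrast, cross where
\[
\frac{\Delta_{\rm H}}{\Delta_{\rm T}}=\frac{\zeta_{\rm H}\langle f^2\rangle_{\rm H}}{\zeta_{\rm T}\langle f^2\rangle_{\rm T}}\,,
\]
which depends on $f$. For a uniform kick the right-hand side is $1.04$ for the models above, so the two crossings are close but not identical.

\subsection{Other classes of twin stars}

Theorem~\ref{th:neutral} also decides when a neutral mass exists. If $M_3\ge M_1$, then $\cA_{\rm H}$ vanishes at the top of the twin region while $\cA_{\rm T}$ is positive. There is then exactly one neutral mass, strictly inside the region, and each branch is favoured over a nonempty range of masses.

If $M_3<M_1$, a neutral mass exists if and only if
\begin{equation}
\cA_{\rm T}(M_3)>\cA_{\rm H}(M_3)\,,
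\end{equation}
that is, if the heaviest twin star is more bound than the hadronic star of the same mass. Otherwise the HB is favoured throughout. Both cases occur among the category-II sequences of Ref.~\cite{HRM}, and a second crossing is impossible.

For such sequences, a kick on a star near the top of the TB easily violates Eq.~\eqref{eq:ceiling}. This is the regime in which simulations find collapse to a black hole~\cite{HRM,Borthakur}. Theorem~\ref{th:barrier} says nothing about the evolution once the ceiling has been crossed.

\section{Conclusion}

We have proved that, in spherical symmetry and below the ceiling, the barrier between twin stars is the mass difference to the unstable equilibrium of the same rest-mass. No choice of radial perturbation, heating, cooling or conversion rate can lower it, and the constraint equations do not require a higher one. Three TOV solutions therefore give a lower bound on the critical perturbation for any radial profile. The binding energy ranks the two barriers exactly, and the ranking changes at most once, at a mass fixed by an equal-area rule.

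Three limitations remain. First, part (ii) of Theorem~\ref{th:barrier} constructs a path of states and not a solution of the evolution equations. A given kick above the barrier need not cause a migration, as the simulations of Ref.~\cite{NP} illustrate. Second, we constrain evolutions for as long as they exist and remain admissible, and do not prove that they do so. Third, we have not treated rotation or nonspherical motion. It would be useful to know whether these can open a lower pass between the two branches.

\appendix
\section{Supplementary Information}

\subsection{Ordering of the equilibria}\label{app:order}

We prove Lemma~\ref{lem:order}. With $h$ as the independent variable~\cite{Lindblom}, Eqs.~\eqref{eq:tov} are smooth in $(r,m)$ for $r,m>0$, and bounded and measurable in $h$. Two solutions that share a point $(r,m,h)$ with $r>0$ and $h\geq1$ therefore coincide.

Let $\Omega$ be the set of pairs of central enthalpies $a<b$ in $[h_0,h_3]$ with $M(a)<M(b)$. Call a pair nested if $m_a<m_b$ for all $r>0$. This property is open in $\Omega$. Indeed, it persists near the centre because the central densities differ, at large $r$ because the masses differ, and in between by continuity.

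It is also closed. A limit of nested pairs has $m_a\le m_b$. Suppose that $m_a=m_b$ at some $r_0>0$. If both enthalpies are at most $1$ there, the total masses agree, which is excluded. If they are equal and larger than $1$, the stars coincide. In the remaining case $m_b-m_a$ is strictly monotone near $r_0$ and changes sign, a contradiction.

Every pair in $\Omega$ is connected within $\Omega$ to a pair on a single stable branch. If $a$ is on the HB, lower it to $h_0$ and then lower $b$ into the HB. This is allowed because the star $h_0$ is lighter than all the others. If $a$ is on the UB, then $b$ is on the TB, and we raise $a$ to $h_2$. The pairs on each stable branch form a connected set, which contains a nested pair by (A2). Hence all pairs in $\Omega$ are nested.

Now let $a<b$ have equal masses. Moving $a$ slightly along its branch lowers its mass, so $m_a\le m_b$ by taking a limit. This gives $R_b\le R_a$. Equality would make the two solutions share their surface point, and hence coincide.

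\subsection{First law and energy of a kick}\label{app:kick}

The TOV equations imply $(g/h)'=4\pi r\rho g^3$. We also have $\delta\hat\rho=\delta E/h$, which remains true across a PT because the jumps obey $\Delta e=h\,\Delta\rho$. The first variation of $\cN$ about an equilibrium is therefore
\begin{equation}\label{eq:var}
\delta\cN=\int\Big[\frac gh\,\delta m'+4\pi r\rho g^3\,\delta m\Big]dr=\frac{\delta M}{\zeta}\,,
\end{equation}
since $g/h=1/\zeta$ at and outside the surface. Along the sequence this is Eq.~\eqref{eq:first}.

Cold moving matter has $D=\rho W$ and $E=e(\rho)+\rho h(W^2-1)$, so that $\hat\rho(E)-D=\rho v^2/2+o(v^2)$. Combining this with Eq.~\eqref{eq:var} gives
\begin{equation}
\delta M-\zeta\,\delta\Mb=\frac\zeta2\int v^2\,d\Mb+o(\lambda^2)\,.
\end{equation}
For $\delta\Mb=0$ this is Eq.~\eqref{eq:dM}. If the kick also changes $\Mb$, the same formula gives the excess mass over the stable star with the new rest-mass.

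To prove Corollary~\ref{cor:kick}, denote the unperturbed profiles by a subscript S. The kick keeps $gD=g_{\rm S}\rho_{\rm S}$. Wherever $m<m_{\rm S}$, we would have $D\geq\rho_{\rm S}$ and hence $m'\ge m_{\rm S}'$ by Eq.~\eqref{eq:cold}. As both functions vanish at the centre, it follows that $m\ge m_{\rm S}$ and $D\le\rho_{\rm S}$ everywhere. Convexity gives $e(\rho)\le e(D)-h\rho(W-1)$, with $h$ evaluated at $\rho\le\rho_{\rm S}$. Therefore
\[
E\le e(D)+Dh(W-1)\le e_{\rm S}+(e_{\rm S}+p_{\rm S})(W-1)\,.
\]
On integration, Eq.~\eqref{eq:exactkick} gives $M<M_{\rm U}$ for this kick and for all weaker ones. The rest-mass is unchanged, so Theorem~\ref{th:barrier}(i) applies.

\subsection{Why a ceiling is needed}\label{app:ceiling}

We adapt the observation of Ref.~\cite{HTWW} that a tiny compressed core costs little energy. Let $u$ lie on the straight segment between $m_{\rm H}$ and $m_{\rm T}$. For $0\le\sigma<1$ and $r_\delta:=\min(r,\delta)$, put
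\begin{equation}
u_\sigma(r):=u(r)+\frac\sigma2\,[\,r_\delta-2u(r_\delta)\,]\,.
\end{equation}
Take $\delta$ so small that $u'<1/2$ on $[0,\delta]$ and $r-2u(r)\ge\delta-2u(\delta)$ for $r\ge\delta$. Then $2u_\sigma/r<1$, $u_\sigma\ge u$ and $u_\sigma'\ge u'$, so $\cN[u_\sigma]\ge\cN[u]$. The added mass is less than $\delta/2$.

For $r<\delta$ we have $u_\sigma'\ge\sigma/2$ and $1-2u_\sigma/r=(1-\sigma)(1-2u/r)$. Hence $\cN[u_\sigma]\to\infty$ as $\sigma\to1$, uniformly along the segment. Starting from H, raise $\sigma$ close to $1$, move along the segment, and lower $\sigma$ to zero at T. Throughout, $\cN\ge\Mb$ and $M<\max(M_{\rm H},M_{\rm T})+\delta/2$. As in the proof of Theorem~\ref{th:barrier}(ii), this is a family of states of rest-mass $\Mb$. Without a bound on the concentration of mass, the infimum in Eq.~\eqref{eq:minimax} would thus be $\max(M_{\rm H},M_{\rm T})$, and the less bound star would have no barrier at all.

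\end{document}
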